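# A short proof of the equivariant Eilenberg–Watts theorem for module coalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ and $D$ be module coalgebras over a bialgebra $H$. Shibata and Shimizu proved that equivariant $C$-$D$-bicomodules classify the lax $\mathfrak M^H$-module functors $\mathfrak M^C\to\mathfrak M^D$ that are left exact and preserve direct sums. We give a shorter, self-contained proof. A single naturality square determines the form of the structure map, before any axiom is imposed on it. Each axiom for a lax module functor then becomes one axiom for an equivariant bicomodule, so both directions are proved at once.

## 1. The theorem

We work over a field $k$. We use Sweedler notation $\Delta(h)=h_1\otimes h_2$, writing $\rho(w)=w_0\otimes w_1$ for right coactions and $\lambda(m)=m_{-1}\otimes m_0$ for left coactions. The category of right $C$-comodules is $\mathfrak M^C$, and that of $C$-$D$-bicomodules is ${}^C\mathfrak M^D$.

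Let $H$ be a bialgebra, and let $C,D$ be left $H$-module coalgebras, that is, coalgebras in the monoidal category of left $H$-modules. No antipode or finiteness condition is assumed. Throughout, $X,Y$ range over $\mathfrak M^H$ and $W$ over $\mathfrak M^C$. The coaction

$$\rho(x\otimes w)=x_0\otimes w_0\otimes x_1w_1 \tag{1}$$

on $X\otimes W$ makes $\mathfrak M^C$ a left $\mathfrak M^H$-module category. The same formula gives the action on $\mathfrak M^D$ and the tensor product of $\mathfrak M^H$.

**Lax module functors.** A *lax module structure* on a functor $F:\mathfrak M^C\to\mathfrak M^D$ is a natural family of $D$-colinear maps $\xi_{X,W}:X\otimes FW\to F(X\otimes W)$ satisfying the coherence axioms

$$\xi_{X\otimes Y,W}=\xi_{X,Y\otimes W}\circ(\mathrm{id}\otimes\xi_{Y,W}),\qquad \xi_{k,W}=\mathrm{id}.$$

A morphism $(F,\xi)\to(F',\xi')$ is a natural transformation $\alpha:F\to F'$ such that $\alpha_{X\otimes W}\circ\xi_{X,W}=\xi'_{X,W}\circ(\mathrm{id}\otimes\alpha_W)$.

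Let $\mathscr L$ be the category of left exact linear functors $\mathfrak M^C\to\mathfrak M^D$ that preserve direct sums. Let $\mathscr L^{\mathrm{lax}}$ be the category of pairs $(F,\xi)$ with $F\in\mathscr L$.

**Equivariant bicomodules.** An object of ${}^C_H\mathfrak M^D$ is a bicomodule $M$ with a linear map $H\otimes M\to M$, $h\otimes m\mapsto h\cdot m$, such that

- **(E1)** $\lambda(h\cdot m)=h_1m_{-1}\otimes h_2\cdot m_0$,
- **(E2)** $\rho(h\cdot m)=h_1\cdot m_0\otimes h_2m_1$,
- **(E3)** $(hh')\cdot m=h\cdot(h'\cdot m)$,
- **(E4)** $1_H\cdot m=m$.

The morphisms are the $H$-linear bicomodule maps.

**Cotensor functors.** For a bicomodule $M$, put

$$T_MW=W\mathbin{\square}_CM=\{t\in W\otimes M:(\rho\otimes\mathrm{id})t=(\mathrm{id}\otimes\lambda)t\}.$$

This is a $D$-subcomodule of $W\otimes M$. We write its elements as $w\otimes m$, suppressing a finite sum, so that

$$w_0\otimes w_1\otimes m=w\otimes m_{-1}\otimes m_0. \tag{2}$$

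By coassociativity, $\lambda(m)\in T_MC$ for every $m\in M$.

> **Theorem** (Shibata–Shimizu [SS, Theorem 3.3]).
>
> (a) For every $C$-$D$-bicomodule $M$, the formulas
> $$\xi_{X,W}(x\otimes w\otimes m)=x_0\otimes w\otimes x_1\cdot m, \tag{3}$$
> $$h\cdot m=(\varepsilon\otimes\varepsilon\otimes\mathrm{id})\,\xi_{H,C}\big(h\otimes\lambda(m)\big) \tag{4}$$
> define mutually inverse bijections between the actions making $M$ an object of ${}^C_H\mathfrak M^D$ and the lax module structures on $T_M$.
>
> (b) The assignments $M\mapsto(T_M,\xi)$ and $f\mapsto\mathrm{id}\otimes f$ define an equivalence ${}^C_H\mathfrak M^D\to\mathscr L^{\mathrm{lax}}$.

## 2. Previous work and what is new

**Previous results.** Takeuchi [T, Proposition 2.1] proved the non-equivariant theorem: *$M\mapsto T_M$ is an equivalence ${}^C\mathfrak M^D\to\mathscr L$.* Like [SS], we use it for part (b) only. It is reproved in the appendix, so nothing below depends on an outside result.

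The equivariant analogue for modules over comodule algebras is due to Andruskiewitsch and Mombelli [AM, Proposition 1.23]. It was extended to bialgebras and oplax functors in [NSS, Theorem A.4]. Stroiński and Zorman [SZ] obtained the equivalence for $C=D=H$, up to left–right conventions, as well as an Eilenberg–Watts theorem for lax module monads.

The only proof of the full theorem that I know is the one in [SS, §3.2]. It treats the passage from an action to $\xi$ separately (Lemma 3.1). For the converse it establishes (3) in stages:

1. It shows that $\xi$ is the identity on trivial comodules (Claim 3.4).
2. It computes $\xi_{H,C}$ followed by one counit (Claim 3.5).
3. It computes $\xi_{H,C}$ itself by flipping a trivial comodule past $H$. It then extends the formula to cofree comodules, and from there to all comodules (Claim 3.6).

Each of these claims uses the coherence axioms. Four further computations then give (E1)–(E4) (Lemma 3.2).

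**What is new.** The contribution is the proof, which is simpler in two ways.

- Formula (3) follows from naturality alone, by one three-line computation. This replaces all of Claims 3.4–3.6. It needs no coherence axioms, trivial comodules, flips or cofree embeddings.
- Since (3) is known before any axiom is imposed, the axioms can be matched one at a time. Four identities, each read in both directions, replace both Lemma 3.1 and Lemma 3.2.

The argument also gives slightly more. Natural $D$-colinear families $X\otimes T_MW\to T_M(X\otimes W)$, with no coherence required, correspond to the linear maps $H\otimes M\to M$ satisfying (E1) and (E2).

**Credit for the method.** Formulas (3) and (4) are those of [SS]. Our tool is the classical matrix coefficient map. The lemma below is a cotensor version of the basic lemma of Tannaka reconstruction, which identifies natural maps $X\to X\otimes N$ with linear maps $H\to N$; see, for example, [S, §2.3]. Reading coherence axioms as algebraic identities is standard in that theory, and in Ulbrich's description of fibre functors [U].

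## 3. The proof

Fix a bicomodule $M$, and let $N$ be any vector space.

### Cancellation

A linear map $p:H\otimes M\to N$ is determined by the expressions

$$x_0\otimes w\otimes p(x_1\otimes m)\qquad(x\in X,\ \ w\otimes m\in T_MW),$$

as $X$ and $W$ vary. Indeed, take $X=H$, $W=C$, $x=h$ and the element $\lambda(m)\in T_MC$, and apply the counits:

$$(\varepsilon\otimes\varepsilon\otimes\mathrm{id})\big(h_1\otimes m_{-1}\otimes p(h_2\otimes m_0)\big)=p(h\otimes m). \tag{5}$$

In the same way, $w\otimes p(m)$ determines a linear map $p:M\to N$. Taking also $Y=H$, the expressions $x_0\otimes y_0\otimes w\otimes p(x_1\otimes y_1\otimes m)$ determine a linear map $p:H\otimes H\otimes M\to N$. We call these facts *cancellation*.

### Naturality forces the formula

> **Lemma.** Formulas (3) and (4) define mutually inverse bijections between all linear maps $H\otimes M\to N$, written $h\otimes m\mapsto h\cdot m$, and all families of linear maps
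> $$\xi_{X,W}:X\otimes T_MW\to X\otimes W\otimes N$$
> that are natural in $X$ and $W$.

*Proof.* The family (3) is natural because comodule maps commute with coactions. By (5), formula (4) recovers the given linear map from it.

Conversely, let $\xi$ be a natural family and define $h\cdot m$ by (4). We must prove (3). For linear functionals $\varphi\in X^*$ and $\psi\in W^*$, define

$$\hat\varphi:X\to H,\quad x\mapsto\varphi(x_0)x_1,\qquad\qquad \hat\psi:W\to C,\quad w\mapsto\psi(w_0)w_1.$$

These are comodule maps by coassociativity, and $\varepsilon\hat\varphi=\varphi$, $\varepsilon\hat\psi=\psi$.

Let $t\in T_MW$ and put $m'=(\psi\otimes\mathrm{id})t\in M$. Applying $\psi$ to the first factor of (2) gives $(\hat\psi\otimes\mathrm{id})t=\lambda(m')$. Naturality with respect to $(\hat\varphi,\hat\psi)$ therefore gives

$$
\begin{aligned}
(\varphi\otimes\psi\otimes\mathrm{id})\,\xi_{X,W}(x\otimes t)
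&=(\varepsilon\otimes\varepsilon\otimes\mathrm{id})(\hat\varphi\otimes\hat\psi\otimes\mathrm{id})\,\xi_{X,W}(x\otimes t)\\
&=(\varepsilon\otimes\varepsilon\otimes\mathrm{id})\,\xi_{H,C}\big(\hat\varphi(x)\otimes\lambda(m')\big)\\
&=\hat\varphi(x)\cdot m'.
\end{aligned}
$$

This is also the value of $\varphi\otimes\psi\otimes\mathrm{id}$ on the right side of (3). The maps $\varphi\otimes\psi\otimes\mathrm{id}$ separate the elements of $X\otimes W\otimes N$, as one sees by choosing bases of $X$ and $W$. Hence (3) holds. ∎

### Proof of (a)

Take $N=M$, and let $\xi$ and $\cdot$ correspond under the lemma. Since $T_M(X\otimes W)$ is a subspace of $X\otimes W\otimes M$, a lax module structure on $T_M$ is exactly a natural family $\xi$ with the four properties below. We write out each one using (1) and (3).

1. *The values of $\xi$ lie in $T_M(X\otimes W)$.* This means $(\mathrm{id}\otimes\lambda)\xi=(\rho_{X\otimes W}\otimes\mathrm{id})\xi$. The right side sends $x\otimes w\otimes m$ to $x_0\otimes w_0\otimes x_1w_1\otimes x_2\cdot m$. By (2), the condition therefore reads
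$$x_0\otimes w\otimes\lambda(x_1\cdot m)=x_0\otimes w\otimes(x_1m_{-1}\otimes x_2\cdot m_0).$$

2. *$\xi$ is $D$-colinear.* The coaction on the source sends $x\otimes w\otimes m$ to $x_0\otimes w\otimes m_0\otimes x_1m_1$, so this reads
$$x_0\otimes w\otimes\rho(x_1\cdot m)=x_0\otimes w\otimes(x_1\cdot m_0\otimes x_2m_1).$$

3. *$\xi_{X\otimes Y,W}=\xi_{X,Y\otimes W}\circ(\mathrm{id}\otimes\xi_{Y,W})$.* The composite is defined once property 1 holds, and the equation reads
$$x_0\otimes y_0\otimes w\otimes(x_1y_1)\cdot m=x_0\otimes y_0\otimes w\otimes x_1\cdot(y_1\cdot m).$$

4. *$\xi_{k,W}=\mathrm{id}$.* The coaction on $k$ is $1\mapsto1\otimes1_H$, so this reads
$$w\otimes1_H\cdot m=w\otimes m.$$

For each $i$, the $i$-th identity follows from (E$i$) by substitution, and it implies (E$i$) by cancellation. So the bijection of the lemma restricts to the bijection in (a). ∎

### Proof of (b)

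Let $M,N\in{}^C_H\mathfrak M^D$. By Takeuchi's theorem, each natural transformation $T_M\to T_N$ is $\mathrm{id}\otimes f$ for a unique bicomodule map $f:M\to N$. By (3), it is a morphism of lax module functors if and only if

$$x_0\otimes w\otimes f(x_1\cdot m)=x_0\otimes w\otimes x_1\cdot f(m)$$

always holds. By cancellation, this says exactly that $f$ is $H$-linear. Thus the functor in (b) is well defined and fully faithful.

Now let $(F,\zeta)\in\mathscr L^{\mathrm{lax}}$. Takeuchi's theorem gives a bicomodule $M$ and an isomorphism $\theta:F\to T_M$. Then

$$\xi_{X,W}=\theta_{X\otimes W}\circ\zeta_{X,W}\circ(\mathrm{id}\otimes\theta_W^{-1})$$

is a lax module structure on $T_M$, and $\theta$ is an isomorphism $(F,\zeta)\to(T_M,\xi)$. By (a), $\xi$ comes from an action making $M$ an object of ${}^C_H\mathfrak M^D$. So the functor is essentially surjective. ∎

## Appendix. Takeuchi's theorem

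For completeness, we prove that $M\mapsto T_M$ is an equivalence ${}^C\mathfrak M^D\to\mathscr L$ for arbitrary coalgebras $C,D$. The construction in the last step is Takeuchi's.

**$T_M$ lies in $\mathscr L$.** It is the kernel of a natural map between the linear functors $W\mapsto W\otimes M$ and $W\mapsto W\otimes C\otimes M$. Both are exact and preserve direct sums.

**Full faithfulness.** Let $\alpha:T_M\to T_N$ be a natural transformation. Apply the lemma, which did not use Takeuchi's theorem, with $H=k$ to the family $\mathrm{id}_X\otimes\alpha_W$. It gives a unique linear map $f:M\to N$ with $\alpha_W(w\otimes m)=w\otimes f(m)$. Since $\alpha_W$ takes values in $T_NW$ and is $D$-colinear, we get, using (2) for the first equation,

$$w\otimes\lambda(f(m))=w\otimes m_{-1}\otimes f(m_0),\qquad w\otimes\rho(f(m))=w\otimes f(m_0)\otimes m_1.$$

By cancellation, $f$ is a bicomodule map.

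**Essential surjectivity.** Let $F\in\mathscr L$ and put $M=FC$. For a vector space $V$, give $V\otimes C$ the coaction $\mathrm{id}\otimes\Delta$. For $v\in V$, let $i_v:C\to V\otimes C$ be the comodule map $c\mapsto v\otimes c$. Since $F$ is linear, there is a $D$-colinear map, natural in $V$,

$$V\otimes M\to F(V\otimes C),\qquad v\otimes m\mapsto F(i_v)(m).$$

As $v$ runs through a basis, the $i_v$ exhibit $V\otimes C$ as a direct sum, which $F$ preserves. So this map is an isomorphism, and we use it as an identification.

Put $\lambda=F(\Delta):M\to C\otimes M$. For every linear map $g:V\to V'$ we have

$$F(g\otimes\mathrm{id}_C)=g\otimes\mathrm{id}_M,\qquad F(\mathrm{id}_V\otimes\Delta)=\mathrm{id}_V\otimes\lambda. \tag{6}$$

The first equation is naturality in $V$. The second follows from the first by applying $F$ to $(\mathrm{id}_V\otimes\Delta)\circ i_v=(i_v\otimes\mathrm{id}_C)\circ\Delta$.

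Apply $F$ to $(\Delta\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\Delta)\Delta$ and $(\varepsilon\otimes\mathrm{id})\Delta=\mathrm{id}$. By (6), $\lambda$ is a left $C$-coaction. It is $D$-colinear by construction, so $M$ is a bicomodule.

Finally, the sequence of $C$-comodules

$$0\longrightarrow W\xrightarrow{\ \rho\ }W\otimes C\xrightarrow{\ \rho\otimes\mathrm{id}-\mathrm{id}\otimes\Delta\ }W\otimes C\otimes C$$

is natural in $W$ and exact. Indeed, the comodule axioms show that $\rho$ is injective and that the composite is zero. If $z$ lies in the kernel of the last map, applying $\varepsilon$ to the last factor gives $z=\rho((\mathrm{id}\otimes\varepsilon)z)$.

By left exactness and (6), $F(\rho)$ is therefore a natural isomorphism from $FW$ onto $\ker(\rho\otimes\mathrm{id}-\mathrm{id}\otimes\lambda)=T_MW$. ∎
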